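# A short proof of the structure theorem for ideal Gårding polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Ma characterized ideal Gårding polynomials in terms of pullbacks, polarization, concavity and Lorentzian homogenization. We give a short, self-contained proof of their theorem by calculus and elementary convexity. The main step, concavity of $f/D_vf$, follows from a single quantity that is monotone along Newton's flow. The proof uses no earlier result on Gårding polynomials, and it shows that the standing Gårding hypothesis can be dropped.

## 1. Introduction

### Definitions

All polynomials are real. We write $v\ge0$ for the coordinatewise order, $D_v=\sum v_i\partial_i$, and $\operatorname{bd}U$ for the boundary of $U$. The *derivatives* of $f$ are all the $\partial^\alpha f$, including $f$ itself.

An *upper set* is a nonempty open set $U\subset\mathbb R^n$ with $U+v\subset U$ for all $v\ge0$. A *Gårding component* of $f$ is a connected component of $\{f>0\}$ that is an upper set. Any two upper sets meet, so there is at most one such component. It is denoted $C_f$.

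Following Fang and Ma [2, 3], $f$ is *Gårding* if every nonzero derivative $g$ of $f$ has a Gårding component, and $C_g\subset C_{\partial_ig}$ whenever $\partial_ig\ne0$. It is *ideal* if, in addition, all these components are convex. The zero polynomial is ideal.

An affine map $x\mapsto Mx+b$ is *strictly positive* if $M$ has nonnegative entries and no zero row. If $\kappa_i\ge\deg_{x_i}f$ for all $i$, the *polarization* $\Pi_\kappa f$ is the multi-affine polynomial obtained by replacing each $x_i^k$ with $\sigma_k(x_{i1},\dots,x_{i\kappa_i})/\binom{\kappa_i}{k}$. Here $\sigma_k$ is the elementary symmetric polynomial.

A form of degree $k$ with nonnegative coefficients is *Lorentzian* [1] if the following hold.

- Each of its partial derivatives of order $k-2$ is a quadratic form with at most one positive eigenvalue.
- Its support $J$ is *M-convex*: if $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, then $\alpha-e_i+e_j\in J$ for some $j$ with $\alpha_j<\beta_j$.

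In [3] these conditions are phrased using stable quadratics and symmetric exchange. Both are standard equivalent forms of the definition; see [1, Section 2] and [9, Chapter 4].

### The theorem

**Theorem.** *Let $f$ be a nonzero polynomial of degree $d$. The following are equivalent.*

1. *$f$ is ideal.*
2. *$f=F\circ\mu$, where $F$ is multi-affine and ideal and $\mu$ is a strictly positive affine map.*
3. *$\Pi_\kappa f$ is ideal for some admissible $\kappa$ (equivalently, for every admissible $\kappa$).*
4. *For every nonzero derivative $g$ of $f$, the component $C_g$ exists, and $g^{1/\deg g}$ is concave on it if $\deg g\ge1$.*
5. *For every nonzero derivative $g$ of $f$, the component $C_g$ exists and $\log g$ is concave on it.*
6. *For every nonzero $g=\partial^\alpha f$, the component $C_g$ exists, and $y^{d-|\alpha|}g(a+x/y)$ is Lorentzian for every $a\in C_g$.*

Concavity is understood to include convexity of the domain. Requiring only a negative semidefinite Hessian gives the same conditions, by the last paragraph of Section 6.

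For Gårding $f$, this is the main theorem of Fang and Ma [3, Theorem 1.3]. We do not assume that $f$ is Gårding. In particular, each of (4), (5) and (6) forces the components to be nested.

### Previous work and what is new

Lin [7] proved the convexity assertion in (1)⇒(3) for a univariate polynomial of degree $d$ polarized in $d$ variables. To our knowledge, the only proof of the full theorem is the original one in [3], which builds on the theory in [2]. Later applications [4, 5] quote the results from [3].

Our contribution is the proof. The table compares the two routes.

| Step | In [3] | Here |
|---|---|---|
| Concavity of $f/\partial_if$ | A universal model by root sequences and Pitman–Stanley volumes, two integral inequalities, a separate argument where $f<0$, monotonicity in each root, and a fibrewise transfer (§§5–7) | Lemma 1 |
| Pullbacks | Two binary relations and a linear preserver theorem (§§9–11), with several proofs referred to [2] | Lemma 4 and the chain rule |
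| Polarization | Quotient concavity and the polarization theorem of [2] | Lemmas 1–3 |
| M-convex support | The Rayleigh property from [2] and a support lemma from [1] | Lemma 7 |

Two observations account for the saving. First, the concavity defect of $f/D_vf$, weighted by $D_vf$, is monotone along Newton's flow, whatever the sign of $f$ (Lemma 1). Second, log-concavity makes the nesting of components automatic (Lemma 2), so nesting never has to be checked for a pullback or a polarization.

Several ideas are borrowed. From [3] we keep the plan of passing from quotient concavity to polarization one variable at a time, the comparison of two derivatives through their common derivative, and the Hessian computation in Section 6. Step 1 of Lemma 1 is a directional version of a fact in [2, Section 5]. Two-point concavity functions are familiar from Korevaar's maximum principle [6], and the continuous Newton method is classical (see [10]). Factoring into successive quotients goes back to Marcus and Lopes [8]. All these steps are proved below.

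### Elementary facts

An upper set is connected, since two of its points can be joined through their coordinatewise maximum. The intersection of two upper sets is an upper set. We always have $f=0$ on $\operatorname{bd}C_f$. We also use the following.

**(A)** Suppose $f>0$ on an upper set $U$. If $C_f$ exists, then $U\subset C_f$, because $U$ is connected and meets $C_f$. If $f=0$ on $\operatorname{bd}U$, then $C_f$ exists and equals $U$, because $U$ is open and closed in $\{f>0\}$.

**(B)** An open convex set $V$ containing an upper set $U$ is an upper set. Indeed, fix $p\in U$ and write $x\in V$ as $(1-\varepsilon)x'+\varepsilon p$ with $x'\in V$ and $\varepsilon>0$ small. Then $x+v=(1-\varepsilon)x'+\varepsilon(p+v/\varepsilon)\in V$ for $v\ge0$.

**(C)** If $f$ is ideal and $a\in C_f$, then every nonzero derivative of $f$ is positive at $a$, by the nesting.

Adding a variable on which $f$ does not depend multiplies all components by $\mathbb R$. We add and delete such variables freely.

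## 2. Quotient concavity

**Lemma 1.** *Fix $v\ge0$ and write $f'=D_vf$. Suppose that $f'\neq0$, and that the nonzero polynomials among $f,f',f'',\dots$ have convex Gårding components with $C_f\subset C_{f'}\subset\cdots$. Then $f\le0$ on $\operatorname{bd}C_{f'}$, and $f/f'$ is concave on $C_{f'}$.*

*Proof.* Put $\Omega=C_{f'}$, $q=f/f'$ and $w=f''/f'$. On $\Omega$ we have $f'>0$, $f''\ge0$ and
$$q'=1-qw.$$

**Step 1: $C_f=\Omega\cap\{f>0\}$.** Let $a\in\Omega$ with $f(a)>0$, and pick $b\in C_f$. For $x\in\Omega$ and $t\ge0$ we have $f(x+tv)\ge f(x)+tf'(x)$. The segment $[a,b]$ is a compact subset of $\Omega$. So for large $T$, the polygonal path through $a,\ a+Tv,\ b+Tv,\ b$ lies in $\{f>0\}$. Hence $a\in C_f$. The reverse inclusion is a hypothesis.

A point of $\operatorname{bd}\Omega$ with $f>0$ would therefore lie in $\operatorname{bd}C_f$, where $f=0$. Thus $f\le0$ on $\operatorname{bd}\Omega$.

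**Step 2: Newton's flow.** Fix $a\in\Omega$ and let $\varphi(t)=f(a+tv)$. The set $\{t:a+tv\in\Omega\}$ is an interval $(t_0,\infty)$, on which $\varphi'>0$. So $\varphi$ maps it diffeomorphically onto an interval $(L,\infty)$. If $t_0$ is finite, then $L\le0$ by Step 1. Otherwise $L=-\infty$, since $\varphi$ is a nonconstant polynomial.

In both cases $e^{-s}f(a)>L$ for all $s\ge0$, and we may define
$$a_s=a+\varphi^{-1}\big(e^{-s}f(a)\big)\,v\in\Omega .$$
Then $a_0=a$, and differentiating $f(a_s)=e^{-s}f(a)$ in $s$ gives
$$\dot a_s=-q(a_s)\,v.$$

As $s\to\infty$, the point $a_s$ tends to $a_\infty=a+rv$, where $r$ is the unique zero of $\varphi$ in the closure of $(t_0,\infty)$. By Step 1, $a+tv\in C_f$ for $t>r$, so $a_\infty\in\overline{C_f}$. Moreover $q(a_s)\to0$, because $\varphi/\varphi'$ tends to $0$ at a zero of $\varphi$ of any multiplicity.

**Step 3: a monotone quantity.** We use induction on $\deg f$. We claim that for $a,b\in\Omega$ and $\xi,\eta\in\mathbb R$,
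$$\Big(\frac{\xi+\eta}{2}\Big)^2\,w\Big(\frac{a+b}2\Big)\le\frac{\xi^2w(a)+\eta^2w(b)}2. \tag{2.1}$$
This is trivial if $f''=0$, which covers the base case. Otherwise $p=1/w=f'/f''$ is positive on $\Omega$, and it is concave there by induction. Then (2.1) follows from $p(\frac{a+b}2)\ge\frac12(p(a)+p(b))$ and the Cauchy–Schwarz inequality
$$\frac{(\xi+\eta)^2}{p(a)+p(b)}\le\frac{\xi^2}{p(a)}+\frac{\eta^2}{p(b)}.$$

Now let two points $a,b\in\Omega$ flow as in Step 2, and put
$$c_s=\frac{a_s+b_s}2,\qquad m_s=\frac{q(a_s)+q(b_s)}2,\qquad E(s)=f(c_s)-m_sf'(c_s).$$
We have $c_s\in\Omega$ and $\dot c_s=-m_sv$. From $q'=1-qw$ we get
$$\dot m_s=-m_s+R_s,\qquad\text{where}\quad R_s=\frac{q(a_s)^2w(a_s)+q(b_s)^2w(b_s)}2.$$
Therefore, by (2.1),
$$\dot E=-m_sf'(c_s)-\dot m_sf'(c_s)+m_s^2f''(c_s)=f'(c_s)\big(m_s^2\,w(c_s)-R_s\big)\le0 .$$

As $s\to\infty$, we have $m_s\to0$, and $c_s$ converges to a point of the convex set $\overline{C_f}$, on which $f\ge0$. Hence $E(0)\ge\lim_{s\to\infty}E(s)\ge0$. Dividing by $f'(c_0)$ gives
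$$q\Big(\frac{a+b}2\Big)\ge\frac{q(a)+q(b)}2 .$$
Since $q$ is continuous, it is concave. ∎

## 3. The equivalence of (1), (4) and (5)

Call $f$ **good** if either $f=0$, or $C_f$ exists and is convex and $\log f$ is concave on it. Condition (5) says that all derivatives of $f$ are good.

**Lemma 2.** *Let $f$ be good, $v\ge0$ and $D_vf\ne0$. Then $D_vf>0$ on $C_f$. Consequently $C_f\subset C_{D_vf}$ whenever the latter exists.*

*Proof.* Let $a\in C_f$. The function $\frac{d}{dt}\log f(a+tv)$ is nonincreasing on $[0,\infty)$. It tends to $0$ because $f$ is a polynomial. So $D_vf(a)\ge0$, and equality forces $f(a+tv)=f(a)$ for all $t\ge0$.

Suppose equality holds. For all small $z\in\mathbb R^n$ and all $t\ge0$, log-concavity gives
$$0<f(a+z+2tv)\,f(a-z)\le f(a+tv)^2=f(a)^2 .$$
The polynomial $t\mapsto f(a+z+2tv)$ is thus bounded on $[0,\infty)$, hence constant. So $D_vf$ vanishes near $a$, contrary to $D_vf\ne0$. The last assertion follows from (A). ∎

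In particular, **Lemma 1 applies whenever $D_vf\ne0$ and $f,D_vf,D_v^2f,\dots$ are all good.**

**(1)⇒(4).** Let $g$ be a derivative of $f$ of degree $k\ge1$. Choose a monomial $x_{i_1}\cdots x_{i_k}$ occurring in $g$, and put $g_0=g$ and $g_j=\partial_{i_j}g_{j-1}$. Then $g_k$ is a positive constant, and
$$g=g_k\cdot\frac{g_0}{g_1}\cdot\frac{g_1}{g_2}\cdots\frac{g_{k-1}}{g_k}.$$
By the nesting and Lemma 1, each of the $k$ quotients is positive and concave on $C_g$. A geometric mean of positive concave functions is concave, so $g^{1/k}$ is concave.

**(4)⇒(5).** The logarithm of a positive concave function is concave.

**(5)⇒(1).** The components are convex by hypothesis and nested by Lemma 2. ∎

From now on we use that *a polynomial is ideal if and only if all its derivatives are good*. We will check goodness with the following test.

**Lemma 3.** *Let $g\ne0$ be good. Let $h$ be a polynomial such that $h/g$ is concave on $C_g$, $h\le0$ on $\operatorname{bd}C_g$, and $h>0$ on some upper set. Then $h$ is good.*

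*Proof.* The set $U=\{x\in C_g:h(x)/g(x)>0\}$ is open and convex and contains an upper set. By (B) it is an upper set. A point of $\operatorname{bd}U$ lies in $\operatorname{bd}C_g$ or in $C_g\setminus U$. So $h\le0$ there, and hence $h=0$ there by continuity. By (A), $U=C_h$. Finally, $\log h=\log g+\log(h/g)$ is concave on $U$. ∎

## 4. Pullbacks: (2)⇒(1)

**Lemma 4.** *Let $u,v\ge0$, and suppose that $D_u^jD_v^kf$ is good for all $j,k\ge0$. Put $A=D_uf$ and $B=D_vf$. Then $A+B$ is good. If $A,B\ne0$ and $D_uD_vf=0$, then $B=cA$ for a constant $c>0$.*

*Proof.* We may assume $A,B\neq0$. Put $g=D_vA=D_uB$.

Suppose $g\ne0$. By Lemma 1, both $A/g$ and $B/g$ are concave on $C_g$, and $A,B\le0$ on $\operatorname{bd}C_g$. Also $A+B>0$ on $C_A\cap C_B$. Lemma 3 shows that $A+B$ is good.

Suppose $g=0$. By Lemma 1, $q=f/A$ is concave on $C_A$. Since $D_vA=0$, on $C_A\cap C_B$ we have
$$D_vq=B/A,\qquad D_v^2q=D_vB/A\ge0,$$
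where the inequality comes from Lemma 2. A negative semidefinite matrix $Q$ with $v^{\mathsf T}Qv\ge0$ satisfies $Qv=0$. Taking $Q=\nabla^2q$ gives $\nabla(B/A)=0$ on $C_A\cap C_B$. Hence $B=cA$ with $c>0$, and $A+B=(1+c)A$ is good. ∎

**Proposition 5.** *If $F$ is ideal, then so are $D_vF$ for every $v\ge0$ and $F\circ\mu$ for every strictly positive affine map $\mu$.*

*Proof.* Let $V$ be the set of $v\ge0$ for which $D_v$ preserves ideal polynomials. It contains $te_i$ for all $t\ge0$ and all $i$. Let $u,v\in V$ and let $F$ be ideal. Lemma 4, applied to each $\partial^\alpha F$, shows that every derivative of $D_{u+v}F$ is good. So $u+v\in V$, and therefore $V$ contains every $v\ge0$.

Next let $G\ne0$ be good. The set $U=\mu^{-1}(C_G)$ is open, convex and closed under adding nonnegative vectors. It is nonempty, since every coordinate of $\mu(t,\dots,t)$ tends to $+\infty$ with $t$. Since $\mu(\operatorname{bd}U)\subset\operatorname{bd}C_G$, fact (A) gives $U=C_{G\circ\mu}$. Thus $G\circ\mu$ is good.

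If $v_1,\dots,v_n\ge0$ are the columns of the matrix of $\mu$, then
$$\partial^\alpha(F\circ\mu)=\big(D_{v_1}^{\alpha_1}\cdots D_{v_n}^{\alpha_n}F\big)\circ\mu .$$
This is good by the previous two paragraphs, so $F\circ\mu$ is ideal. ∎

In particular, (2) implies (1).

## 5. Polarization: (1)⇒(3)⇒(2)

Single out one variable $y$, call the others $x$, and let $z$ be a new variable. For $\deg_yf\le m$, the classical polar derivative is
$$P_mf=mf+(z-y)\,\partial_yf .$$

**Proposition 6.** *If $f$ is ideal and $\deg_yf\le m$, then $P_mf$ is ideal.*

*Proof.* We use induction on $\deg f$. If $\partial_yf=0$, then $P_mf=mf$ and there is nothing to prove. So let $g=\partial_yf\ne0$, which implies $m\ge1$. The first derivatives
$$\partial_{x_i}P_mf=P_m(\partial_{x_i}f),\qquad \partial_yP_mf=P_{m-1}g,\qquad \partial_zP_mf=g$$
are ideal, the first two by induction. It remains to show that $P_mf$ is good.

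We apply Lemma 3 with $g$ regarded as a polynomial in $(x,y,z)$, whose component is $C_g\times\mathbb R$. By Lemma 1, the quotient
$$P_mf/g=m\,f/g+z-y$$
is concave on this component, and $P_mf=mf\le0$ on its boundary.

For the last hypothesis of Lemma 3, pick $(x_0,y_0)\in C_f$. By (C), the Taylor coefficients of $f$ at this point are nonnegative and the constant term is positive. For $0\le k\le m$,
$$P_m(y-y_0)^k=(m-k)(y-y_0)^k+k(y-y_0)^{k-1}(z-y_0).$$
So $P_mf>0$ on the upper set $\{x>x_0,\ y>y_0,\ z>y_0\}$. ∎

**(1)⇒(3).** The last formula shows that $\deg_yP_mf\le m-1$. We may therefore apply $P_m,P_{m-1},\dots,P_1$ in turn, with new variables $z_1,\dots,z_m$. Since $P_m(y+t)^m=m(y+t)^{m-1}(z+t)$, we get
$$P_1\cdots P_m\,(y+t)^m=m!\,(z_1+t)\cdots(z_m+t).$$
Comparing coefficients of $t^{m-k}$ shows that $\frac1{m!}P_1\cdots P_m$ sends $y^k$ to $\sigma_k(z_1,\dots,z_m)/\binom mk$. Doing this for each variable $y=x_i$, with $m=\kappa_i$, produces $\Pi_\kappa f$. By Proposition 6 it is ideal, for every admissible $\kappa$.

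**(3)⇒(2).** The polynomial $f$ is the pullback of $\Pi_\kappa f$ by the strictly positive map $x_{ij}=x_i$. ∎

## 6. Lorentzian homogenization: (1)⇒(6)⇒(5)

We first treat the support.

**Lemma 7.** *Let $g\ne0$ be ideal, $k\ge\deg g$ and $S=\{\alpha:\partial^\alpha g\ne0\}$.*

(a) *If $\alpha,\beta\in S$ and $|\alpha|<|\beta|$, then $\alpha+e_j\in S$ for some $j$ with $\alpha_j<\beta_j$.*

(b) *The set $J=\{(k-|\alpha|,\alpha):\alpha\in S\}$ is M-convex.*

*Proof.* (a) The set $S$ is downward closed. Fix $\beta$ and use induction on the excess $\sum_i\max(\alpha_i-\beta_i,0)$. If the excess is zero, any $j$ with $\alpha_j<\beta_j$ works.

Otherwise choose $i$ with $\alpha_i>\beta_i$, and put $\gamma=\alpha-e_i$. By induction, $\gamma+e_j\in S$ for some $j$ with $\gamma_j<\beta_j$. This vector has the same excess as $\gamma$, and its size is $|\alpha|<|\beta|$. By induction again, $\gamma+e_j+e_l\in S$ for some $l$ with $\gamma_l<\beta_l$. Since $\gamma_i\ge\beta_i$, neither $j$ nor $l$ equals $i$. Hence $\alpha_j<\beta_j$ and $\alpha_l<\beta_l$.

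Let $h=\partial^\gamma g$, so that $\partial_ih$ and $\partial_jh$ are nonzero. If $\partial_i\partial_jh\ne0$, then $\alpha+e_j\in S$. If not, Lemma 4 gives $\partial_jh=c\,\partial_ih$. Then $c\,\partial_l\partial_ih=\partial_l\partial_jh\ne0$, so $\alpha+e_l\in S$.

(b) Give the first coordinate the index $0$. Take the elements of $J$ coming from $\alpha,\beta\in S$, and an index $i$ at which the first exceeds the second. We find the exchange index $j$ as follows.

- If $i=0$, then $|\alpha|<|\beta|$, and (a) provides $j$.
- If $i\ge1$ and $|\alpha|>|\beta|$, take $j=0$.
- If $i\ge1$ and $|\alpha|\le|\beta|$, apply (a) to $\alpha-e_i$ and $\beta$. The resulting $j$ differs from $i$, because $\alpha_i-1\ge\beta_i$. ∎

Part (a) also shows that every nonzero $\partial^\alpha g$ has degree exactly $\deg g-|\alpha|$. So indexing the recursive definition of ideal polynomials by degree, as [3] does, gives the same class.

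Next we treat the quadratic derivatives. Let $h$ be a polynomial with $h(a)>0$, and let $l\ge\max(2,\deg h)$ be an integer. Taylor's formula and completing the square give
$$
\begin{aligned}
\frac{2}{(l-2)!}\,\partial_y^{\,l-2}\big[y^lh(a+x/y)\big]
&=l(l-1)h\,y^2+2(l-1)\,y\,\nabla h\cdot x+x^{\mathsf T}(\nabla^2h)\,x\\
&=l(l-1)h\Big(y+\frac{\nabla h\cdot x}{lh}\Big)^2+l\,h^{1-1/l}\,x^{\mathsf T}\nabla^2\big(h^{1/l}\big)\,x ,
\end{aligned}
$$
where $h$ and all derivatives on the right are evaluated at $a$. By Sylvester's law of inertia:

**(Q)** *The quadratic form $\partial_y^{\,l-2}[y^lh(a+x/y)]$ has at most one positive eigenvalue if and only if $\nabla^2(h^{1/l})(a)$ is negative semidefinite.*

**(1)⇒(6).** Let $g=\partial^\alpha f\ne0$, $k=d-|\alpha|$ and $a\in C_g$. Put
$$H=y^kg(a+x/y)=\sum_\beta\frac{\partial^\beta g(a)}{\beta!}\,y^{k-|\beta|}x^\beta .$$
By (C), $H$ has nonnegative coefficients, and its support is the M-convex set $J$ of Lemma 7.

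Every nonzero partial derivative of $H$ of order $k-2$ has the form $\partial_y^{\,l-2}[y^lh(a+x/y)]$, where $h=\partial^\beta g\neq0$ and $l=k-|\beta|\ge\max(2,\deg h)$. Here $a\in C_h$. By (4), and because $l\ge\deg h$, the function $h^{1/l}$ is concave on $C_h$. So (Q) shows that $H$ is Lorentzian.

**(6)⇒(5).** Let $g=\partial^\alpha f\ne0$ and $k=d-|\alpha|$. If $k\le1$, then $g$ is affine. If $k\ge2$, then (Q) shows that $\nabla^2(g^{1/k})$ is negative semidefinite throughout $C_g$. In both cases $\log g$ is concave on every segment contained in $C_g$.

It remains to show that $C_g$ is convex. Fix $a\in C_g$ and let $W=\{b\in C_g:[a,b]\subset C_g\}$. This set is open and contains $a$. Suppose $b_j\in W$ and $b_j\to b\in C_g$. By log-concavity, $g\ge\min(g(a),g(b_j))$ on $[a,b_j]$. In the limit, $g\ge\min(g(a),g(b))>0$ on $[a,b]$, so $b\in W$. Thus $W$ is also closed in the connected set $C_g$, and $W=C_g$. Hence $C_g$ is convex. ∎

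We have proved (1)⇒(4)⇒(5)⇒(1), (1)⇒(3)⇒(2)⇒(1) and (1)⇒(6)⇒(5). This completes the proof of the Theorem.
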